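\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\B{{\mathbb B}}
\def\L{{\mathcal L}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\O{{\Omega}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\cd{\rightharpoonup}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[$G$-closure and $H$-compactness for nonlocal problems]{$G$-closure and $H$-compactness for nonlocal elliptic-type problems via convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $0<s<1<p<\infty$ we determine the homogenized limits of nonlocal $p$-Laplace type operators that are uniformly coercive in $W^{s,p}_0(\O)$, with no upper bound on the kernels. They are characterized by a contraction inequality. For operators that are also uniformly bounded, we show that $H$-compactness holds if and only if $sp>N$, and that every limit is given by a kernel if and only if $sp>N$ or $p=2$.
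\end{abstract}

\maketitle

\section{Introduction}

The general theory of homogenization rests on the compactness theorems of Spagnolo \cite{Sp} and of Murat and Tartar \cite{MT}. Given uniformly bounded and uniformly coercive matrices $A_n$, the solutions of the Dirichlet problems for
$$
-\operatorname{div}(A_n\nabla u_n)=f
$$
converge, along a subsequence, to the solution of a problem of the same type. One speaks of $G$-convergence when the solutions converge, and of $H$-convergence when the fluxes converge as well. If the upper bound is dropped, the limit may be of a different type. Mosco \cite{Mo} showed that in the symmetric case it is given by a Dirichlet form, and Camar-Eddine and Seppecher \cite{CS} proved that in dimension $N\ge3$ the Dirichlet forms are exactly the closure of the diffusion functionals.

The nonlocal and nonlinear counterpart of this problem concerns the operators
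$$
\L_a u(x)=\text{p.v.}\int_{\R^N}a(x,y)\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
$$
where $a\ge0$ is symmetric, and the behavior as $n\to\infty$ of
\begin{equation}\label{eq.n}
\begin{cases}
\L_{a_n}u_n=f&\text{in }\O\\
u_n=0&\text{in }\R^N\setminus\O.
\end{cases}
\end{equation}
Let $\A_{\lambda,\Lambda}$ be the class of symmetric kernels with $\lambda\le a\le\Lambda$ a.e. Fern\'andez Bonder, Ritorto and Salort \cite[Theorem 4.6]{FRS} proved that, for $0<\lambda\le\Lambda<\infty$, every sequence in $\A_{\lambda,\Lambda}$ has a subsequence that $H$-converges to some $a_0\in\A_{\lambda,\Lambda^{p'}/\lambda}$. Bellido and Evgrafov \cite{BE} then showed that $H$-convergence in this class is the same as weak-$*$ convergence of the kernels, so that $a_0\in\A_{\lambda,\Lambda}$. Periodic and ergodic kernels are treated in \cite{CCKW,KPZ}, the joint limit with $s\uparrow1$ for periodic kernels in \cite{BMS,FS}, and operators built on the Riesz fractional gradient in \cite{BCCMP}.

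Less is known for general kernels without pointwise bounds. The closest results are those of Braides and Dal Maso on sums of a double integral and a local energy that is coercive in $W^{1,p}_0(\O)$. In \cite{BD1} they give conditions under which the limit has the same form. In \cite{BD2} they obtain an integral representation for $p=2$, and show by an example that it fails for $p\ne2$, $p\le N$. To our knowledge, the set of possible limits has not been identified for any $p\ne2$.

In this article we identify that set for \eqref{eq.n}, for all $s$, $p$ and $N$. The only assumption is that the energies
$$
J_a(u)=\frac1{2p}\iint_{\R^N\times\R^N}a(x,y)\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dxdy
$$
satisfy $J_{a_n}\ge\lambda I$ on $W^{s,p}_0(\O)$, where $I$ is the energy of the kernel $a\equiv1$. Thus the kernels may vanish and may be unbounded. Theorem \ref{main} states that a subsequence $G$-converges, and that the limits are \emph{exactly} the lower semicontinuous, $p$-homogeneous functionals $F\ge\lambda I$ such that
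\begin{equation}\label{contr}
\sum_{j=1}^\ell F\big(T_j(u_1,\dots,u_m)\big)\le\sum_{i=1}^mF(u_i)
\end{equation}
for all maps $T$ that fix the origin and are $1$-Lipschitz for the $\ell^p$ norms. If $sp\le N$, the maps $T$ are defined on all of $\R^m$. If $sp>N$, they need only be defined on a neighborhood of the range of $(u_1,\dots,u_m)$. We also identify the limits under the pointwise condition $a_n\ge\lambda$.

We then ask when the limit is again given by a kernel, which we allow to be a measure. Assume that
\begin{equation}\label{bounds}
\lambda I\le J_{a_n}\le\Lambda I\qquad\text{on }W^{s,p}_0(\O),
\end{equation}
that is, the operators $\L_{a_n}\colon W^{s,p}_0(\O)\to W^{-s,p'}(\O)$ are uniformly coercive and uniformly bounded. For every $\Lambda>\lambda$, Theorems \ref{teo.H} and \ref{teo.contra} give the following answer.
\begin{itemize}
\item Every such sequence has an $H$-convergent subsequence if and only if $sp>N$.
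\item Every $G$-limit has a kernel if and only if $sp>N$ or $p=2$.
\end{itemize}
For $sp\le N$, $H$-compactness is restored if the tails of the kernels are equi-integrable. This covers $\A_{\lambda,\Lambda}$, and so it contains the theorem of \cite{FRS} and the identification of the limit in \cite{BE}. We do not determine which limits occur under \eqref{bounds} for a prescribed value of $\Lambda$.

For globally defined $T$, inequality \eqref{contr} is a case of the generalized $p$-contraction property of Kajino and Shimizu \cite{KS}. They verified it for limits of graph energies on fractals, among them those of \cite{CGQ}. That it passes to the limit is the easy half of Theorem \ref{main}. The main new points are its sufficiency and the form it must take when $sp>N$.

To prove sufficiency we produce the kernels by a minimax argument. Similar dualities between weights and Lipschitz maps appear in \cite{Ba,FJ}. For $sp>N$ we also use the idea of Bourgain's almost extension theorem \cite{Bo}, see also \cite{Be}. The counterexample in Theorem \ref{teo.contra} combines the example of \cite{BD2}, whose operators are not uniformly bounded, with the critical perforations of Cioranescu and Murat \cite{CM}.

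\subsection*{Organization of the paper}
Section \ref{sec.prel} fixes the notation and introduces the class of limit energies. Section \ref{sec.dual} contains the two lemmas from which the kernels are built. In Section \ref{sec.G} we prove the closure theorem. Section \ref{sec.H} deals with $H$-convergence under \eqref{bounds}, and Section \ref{sec.contra} with its failure for $sp\le N$. A construction used there is given in the appendix.

\section{Preliminaries and notation}\label{sec.prel}

Throughout, $0<s<1<p<\infty$, $\lambda>0$, and $\O\subset\R^N$ is a nonempty open set of finite measure.

\subsection{The space $W^{s,p}_0(\O)$}
We write
$$
\delta u(x,y)=u(x)-u(y),\qquad d\nu=\frac{dxdy}{|x-y|^{N+sp}},\qquad g(t)=|t|^{p-2}t.
$$
The target spaces $\R^m$ carry the norm $|z|_p=(\sum_i|z_i|^p)^{1/p}$, and $\B_r=\{|z|_p<r\}$. For scalar or vector valued $u$ we set
$$
[u]^p=\int|\delta u|_p^p\,d\nu,\qquad [u]_B^p=\int_{B\times B}|\delta u|_p^p\,d\nu.
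$$
Let $X=W^{s,p}_0(\O)$ be the closure of $C_c^\infty(\O)$ in $W^{s,p}(\R^N)$, with the norm $[\,\cdot\,]$, and let $X'=W^{-s,p'}(\O)$. The space $X$ is separable, reflexive and compactly embedded in $L^p(\O)$. If $u\in X^m$ and $T$ is a Lipschitz function with $T(0)=0$, then $T\circ u\in X$. See \cite{FRS,NPV} for background. If the functions $\psi_j$ have disjoint supports, at most two of the $\delta\psi_j$ are nonzero at each point, so
\begin{equation}\label{disj}
\Big[\sum_j\psi_j\Big]^p\le2^{p-1}\sum_j[\psi_j]^p.
\end{equation}

If $sp\le N$, then $W^{s,p}(\R^N)$ is not embedded in $L^\infty(\R^N)$, see \cite{ST}. After a translation and a cutoff, this says that \emph{points have zero capacity}: for every neighborhood $U$ of a point $x$ there are $\vp\in C_c^\infty(U)$ with $\vp(x)=1$ and $[\vp]$ arbitrarily small.

If $sp>N$, we use continuous representatives. For $u\in X$ these vanish outside $\O$ and at infinity. On a ball $B$ of radius $\rho$ we have Morrey's inequality (\cite[Theorem 8.2]{NPV} and scaling)
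\begin{equation}\label{morrey}
\sup_{B\times B}|\delta u|_p^p\le C\rho^{sp-N}[u]_B^p.
\end{equation}
Weakly convergent sequences in $X$ are then uniformly H\"older continuous and converge in $L^p$, so they converge uniformly.

\subsection{The energies $J_a$ and the class $\D$}
A \emph{kernel} is a symmetric measurable function $a\colon\R^N\times\R^N\to[0,\infty)$. Its energy is $J_a(u)=\frac1{2p}\int a|\delta u|^pd\nu\in[0,\infty]$, and $I(u)=\frac1{2p}[u]^p$. Given a functional $F$ on $X$, $u\in X^m$ and $f\in(X')^m$, we write $F(u)=\sum_iF(u_i)$ and $\langle f,u\rangle=\sum_i\langle f_i,u_i\rangle$.

\begin{defi}\label{def.D}
Let $u\in X^m$. A \emph{contraction admissible for $u$} is a map $T\colon O\to\R^\ell$ such that $T(0)=0$ and $|T(z)-T(z')|_p\le|z-z'|_p$ for all $z,z'\in O$, where
\begin{itemize}
\item $O=\R^m$, if $sp\le N$;
\item $O\subset\R^m$ is any open set containing $u(\R^N)$, if $sp>N$.
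\end{itemize}
We denote by $\D$ the class of lower semicontinuous functionals $F\colon X\to[0,\infty]$ such that $F(0)=0$, $F(tu)=|t|^pF(u)$ for $t\neq0$, and
$$
F(T\circ u)\le F(u)
$$
for all $m,\ell\in\N$, all $u\in X^m$ and all contractions $T$ admissible for $u$. We set $\D_\lambda=\{F\in\D\colon F\ge\lambda I\}$.
\end{defi}

The class $\D$ is stable under sums. It contains every $J_a$, by Fatou's lemma and the inequality $|\delta(T\circ u)|_p\le|\delta u|_p$.

Let $F\in\D$. The contraction $T(z)=2^{-1/p'}(z_1+z_2)$ shows that $F$ is midpoint convex. Hence $F$ is convex and weakly lower semicontinuous. Moreover, by the homogeneity and strict convexity of $|t|^p$, for every $\ve>0$ there is $C_\ve>0$ such that
$$
|z_1-z_2|^p+2C_\ve\Big|\frac{z_1+z_2}2\Big|^p\le(C_\ve+\ve)(|z_1|^p+|z_2|^p)\qquad\text{for all }z\in\R^2.
$$
This says that a certain linear map of $\R^2$ is a contraction, and therefore
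\begin{equation}\label{uc}
F(u-v)+2C_\ve F\Big(\frac{u+v}2\Big)\le(C_\ve+\ve)\big(F(u)+F(v)\big).
\end{equation}

\subsection{The Dirichlet problem}
Let $F^*(f)=\sup_{v\in X}\{\langle f,v\rangle-F(v)\}$ be the Legendre transform of $F$.

\begin{prop}\label{prop.sol}
Let $F\in\D_\lambda$ and $f\in X'$. Then $F-\langle f,\cdot\rangle$ has a unique minimizer $u\in X$, and
\begin{equation}\label{energy}
F(u)=\frac1p\langle f,u\rangle,\qquad F^*(f)=\frac1{p'}\langle f,u\rangle.
\end{equation}
Moreover, if $\{f_i\}_{i\in\N}$ is dense in $X'$, then
\begin{equation}\label{bidual}
F(v)=\sup_i\{\langle f_i,v\rangle-F^*(f_i)\}\qquad\text{for every }v\in X.
\end{equation}
\end{prop}

\begin{proof}
Existence follows by the direct method. Two minimizers $u,v$ satisfy $2F(\frac{u+v}2)=F(u)+F(v)$, so \eqref{uc} gives $F(u-v)=0$ and $u=v$. Minimality of $t\mapsto t^pF(u)-t\langle f,u\rangle$ at $t=1$ gives \eqref{energy}. Finally, $F^*$ is convex and bounded on bounded sets, hence continuous, and $F=F^{**}$ by the Fenchel--Moreau theorem.
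\end{proof}

We call $u$ the \emph{solution} for $F$ with datum $f$. When $F=J_a$, it is the variational solution of $\L_au=f$ in $\O$, $u=0$ in $\R^N\setminus\O$.

\begin{defi}
Let $F_n,F\in\D_\lambda$. We say that $F_n$ \emph{$G$-converges} to $F$ if, for every datum $f\in X'$, the solutions for $F_n$ converge weakly in $X$ to the solution for $F$.
\end{defi}

By \eqref{energy} and \eqref{bidual} the $G$-limit is unique, and the energies of the solutions converge.

\section{A duality lemma and a filling lemma}\label{sec.dual}

For $v,w\in X^m$ we write $v\prec w$ if $|\delta v|_p\le|\delta w|_p$ a.e. in $\R^N\times\R^N$. The first lemma looks for a single kernel for which $w_1,\dots,w_m$ are almost solutions with data $f_1,\dots,f_m$. It shows that the only obstructions come from functions $v\prec w$.

\begin{lema}[Duality]\label{lema.dual}
Let $\beta\ge0$, $\ve>0$, $w\in X^m$ and $f\in(X')^m$, and set
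$$
\Phi_w(a,v)=J_a(w)-J_a(v)+\langle f,v-w\rangle.
$$
There exist a bounded kernel $a\ge\beta$ and $\bar v\in X^m$ with $\bar v\prec w$ such that
$$
\sup_{v\in X^m}\Phi_w(a,v)\le\Phi_w(\beta,\bar v)+\ve.
$$
\end{lema}

\begin{proof}
For $M\in\N$, the set $\A_{\beta,\beta+M}$ is convex and weak-$*$ compact. The real valued function $\Phi_w$ is affine and weak-$*$ continuous in $a$, and concave and continuous in $v$. Under these conditions the minimax theorem \cite{Si} allows us to exchange $\min_a$ and $\sup_v$. Computing the minimum in $a$ pointwise, we get
$$
\gamma_M:=\min_{a\in\A_{\beta,\beta+M}}\ \sup_{v\in X^m}\Phi_w(a,v)=\sup_{v\in X^m}\{\Phi_w(\beta,v)-MP(v)\},
$$
where
$$
P(v)=\frac1{2p}\int\big(|\delta v|_p^p-|\delta w|_p^p\big)_+\,d\nu\ge I(v)-I(w).
$$
Thus $\gamma_M$ is finite, and $\gamma_M\ge0$ by the choice $v=w$.

Let $v_M$ attain the last supremum up to $1/M$. Then $MP(v_M)\le1+\Phi_w(\beta,v_M)\le C(1+[v_M])$. Hence $\{v_M\}$ is bounded and $P(v_M)\to0$. Along a subsequence, $v_M\to\bar v$ weakly in $X^m$ and a.e. Fatou's lemma gives $P(\bar v)=0$, that is, $\bar v\prec w$. Since $\Phi_w(\beta,\cdot)$ is weakly upper semicontinuous, $\limsup\gamma_M\le\Phi_w(\beta,\bar v)$ along this subsequence, and the lemma follows.
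\end{proof}

If $v\prec w$, then $v$ is obtained from $w$ by a map that is $1$-Lipschitz on the range of $w$. For $p\ne2$ this map need not extend to an admissible contraction. The second lemma removes the difficulty by a small perturbation that enlarges the range.

\begin{lema}[Filling]\label{lema.fill}
For every $u\in X^m$ there is a sequence $w^k\to u$ strongly in $X^m$ with the following property. If $v^k\in X^m$, $v^k\prec w^k$ and $v^k\cd v$ along a subsequence, then $E(v)\le E(u)$ for every $E\in\D$.
\end{lema}

\begin{proof}
\emph{Case $sp\le N$.} Let $\{z_j\}_{j\in\N}$ be dense in $\R^m$. Take $\tilde u\in C_c^\infty(\O)^m$ with $[\tilde u-u]<1/k$, and distinct points $x_1,\dots,x_k\in\O$. Since points have zero capacity, there are $\vp_j\in C_c^\infty(\O)$, with disjoint supports and $\vp_j(x_j)=1$, such that
$$
w^k:=\tilde u+\sum_{j=1}^k(z_j-\tilde u(x_j))\vp_j
$$
satisfies $[w^k-u]<2/k$. The range of $w^k$ contains $z_1,\dots,z_k$.

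Let $v^k\prec w^k$. As $w^k$ is Lipschitz, $v^k$ has a Lipschitz representative, for which $|\delta v^k|_p\le|\delta w^k|_p$ everywhere. Hence $v^k=S_k\circ w^k$, where $S_k$ is $1$-Lipschitz on $w^k(\R^N)$. Also $S_k(0)=0$, because both functions vanish a.e. outside $\O$. Extending each component of $S_k$ with Lipschitz constant $1$, we obtain $m^{1/p}$-Lipschitz maps on $\R^m$. Along a further subsequence they converge locally uniformly to a map $T$. This map is $1$-Lipschitz on $\{z_j\}_{j\in\N}$, hence on $\R^m$, and $T(0)=0$. Passing to a.e. convergent subsequences we get $v=T\circ u$, so $E(v)\le E(u)$.

\medskip
\emph{Case $sp>N$.} If $u=0$ we take $w^k=0$, so assume $u\ne0$. The set $K=u(\R^N)$ is compact and connected, and it contains $0$. Fix $k\ge4$.

\emph{Step 1: construction of $w^k$.} Choose $\zeta_1,\dots,\zeta_L\in\B_4$ such that every point of $\B_4$ is within $k^{-2}$ of one of them. Choose $\chi_1,\dots,\chi_L\in C_c^\infty(B_1)$ with disjoint supports, and points $y_j$ with $\chi_j(y_j)=1$.

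For $0<r<\max|u|_p$, let $\Sigma$ be a maximal subset of $K\setminus\B_r$ with mutual distances at least $r$. It is finite. Since $K$ contains a point of norm $r$, we have $K\subset\Sigma+\B_{3r}$, and so
\begin{equation}\label{net}
K+\B_r\subset\Sigma+\B_{4r}.
\end{equation}
For $z\in\Sigma$ pick $x_z$ with $u(x_z)=z$, and let $B^z=B(x_z,\rho_z)$ be the largest open ball centered at $x_z$ on which $|u-z|_p<r/2$. These balls are disjoint. They are contained in $\O$, since $u$ does not vanish on them. By maximality, $|u-z|_p=r/2$ somewhere on $\partial B^z$, so \eqref{morrey} gives
\begin{equation}\label{cost}
r^p\rho_z^{N-sp}\le C[u]_{B^z}^p.
\end{equation}
Define $w=u+\sum_{z\in\Sigma}\psi_z$, where
$$
\psi_z(x)=\sum_{j=1}^L\big(z+r\zeta_j-u(x_z+\rho_zy_j)\big)\,\chi_j\Big(\frac{x-x_z}{\rho_z}\Big).
$$
The coefficients have norm at most $5r$. By scaling, \eqref{disj} and \eqref{cost},
$$
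[w-u]^p\le C_k\sum_{z\in\Sigma}r^p\rho_z^{N-sp}\le C_k\int_{\{|\delta u|_p<r\}}|\delta u|_p^p\,d\nu,
$$
with constants $C_k$ independent of $r$. The last integral tends to $0$ with $r$. We fix $r=r_k<1/k$ such that $[w-u]<1/k$, and set $w^k=w$.

The range of $w^k$ contains all the points $z+r\zeta_j$. By \eqref{net}, there is a Borel map $\pi\colon K+\B_r\to w^k(\R^N)$ with $|\pi(\xi)-\xi|_p\le r/k^2$.

\emph{Step 2: an admissible contraction.} Let $v^k\prec w^k$. Both functions are continuous, so $v^k=S\circ w^k$ with $S$ a $1$-Lipschitz map on $w^k(\R^N)$. Fix a smooth probability density $\omega$ supported in $\B_{1/2}$, and let $R$ be the convolution of $S\circ\pi$ with $r^{-m}\omega(\cdot/r)$. It is defined on $K+\B_{r/2}$, where
\begin{equation}\label{R}
|R(\xi)-R(\xi')|_p\le|\xi-\xi'|_p+\frac{2r}{k^2},\qquad|D^2R|\le\frac Cr,
\end{equation}
with $C$ independent of $k$. Indeed, the first bound is inherited from $S\circ\pi$. The second holds because $D^2\omega$ has mean zero and $S\circ\pi$ oscillates by at most $2r$ on $\xi+\B_{r/2}$.

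We claim that $R$ is $(1+C/k)$-Lipschitz on $O=K+\B_{r/4}$. Let $h=r/k$, let $\xi\ne\xi'$ belong to $O$, and write $\xi'=\xi+te$ with $t>0$ and $|e|_p=1$. If $t\ge h$, the first bound in \eqref{R} gives $|R(\xi')-R(\xi)|_p\le(1+2/k)t$. If $t<h$, we note that the segment from $\xi$ to $\xi+he$ lies in $K+\B_{r/2}$. Then Taylor's formula and \eqref{R} give
$$
\frac{|R(\xi+te)-R(\xi)|_p}t\le\frac{|R(\xi+he)-R(\xi)|_p}h+\frac{Ch}r\le1+\frac Ck.
$$
This proves the claim. Consequently $T_k=(1+C/k)^{-1}(R-R(0))$, restricted to $O$, is a contraction admissible for $u$.

For $\xi\in u(x)+\B_{r/2}$ we have
$$
|S(\pi(\xi))-v^k(x)|_p\le|\pi(\xi)-w^k(x)|_p\le r_k+\sup|u-w^k|_p.
$$
Therefore $R\circ u-v^k\to0$ uniformly as $k\to\infty$. Evaluating outside $\O$ gives $R(0)\to0$. As the $v^k$ are uniformly bounded, $T_k\circ u-v^k\to0$ uniformly. Since $[T_k\circ u]\le[u]$, it follows that $T_k\circ u\cd v$ along the subsequence, and $E(v)\le\liminf E(T_k\circ u)\le E(u)$.
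\end{proof}

\section{$G$-closure of the coercive nonlocal operators}\label{sec.G}

We extend functionals by $+\infty$ to $L^p(\O)\setminus X$, and $\Gamma$-convergence refers to the norm of $L^p(\O)$. We use three standard facts from \cite[Chapters 7 and 8]{DM}. Every sequence has a $\Gamma$-convergent subsequence. If all such subsequences have the same limit, the whole sequence $\Gamma$-converges. Finally, limits of minimizers minimize the $\Gamma$-limit.

\begin{prop}\label{prop.comp}
The class $\D_\lambda$ is sequentially compact for $G$-convergence, and in this class $G$-convergence is equivalent to $\Gamma$-convergence. If $a_n\ge\lambda$ a.e. and $J_{a_n}$ $G$-converges to $F$, then $F-\lambda I\in\D$.
\end{prop}

\begin{proof}
Let $F_n\in\D_\lambda$ $\Gamma$-converge to $F$. Then $F$ is lower semicontinuous and $p$-homogeneous, $F(0)=0$ and $F\ge\lambda I$. Note that sequences with bounded energy converge in $L^p(\O)$ if and only if they converge weakly in $X$.

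Let $u\in X^m$ with $F(u)<\infty$, and let $T$ be admissible for $u$. Take $u^n\cd u$ with $F_n(u^n)\to F(u)$. Then $T$ is admissible for $u^n$ for $n$ large. (If $sp>N$, this is because $u(\R^N)$ is compact and $u^n\to u$ uniformly.) Hence
$$
F(T\circ u)\le\liminf F_n(T\circ u^n)\le F(u),
$$
and $F\in\D_\lambda$. For a fixed datum $f$, the solutions for $F_n$ are bounded in $X$, and $\langle f,\cdot\rangle$ is weakly continuous. So their weak limit points minimize $F-\langle f,\cdot\rangle$, and $F_n$ $G$-converges to $F$. Compactness follows. So does the equivalence, since $G$-limits are unique.

If $F_n=J_{a_n}$ with $a_n\ge\lambda$, then
$$
F_n(T\circ u^n)+\frac\lambda{2p}\int\big(|\delta u^n|_p^p-|\delta(T\circ u^n)|_p^p\big)\,d\nu\le F_n(u^n),
$$
and the integrand is nonnegative. Fatou's lemma gives $(F-\lambda I)(T\circ u)\le(F-\lambda I)(u)$. Since $I$ is continuous on $X$, we conclude that $F-\lambda I\in\D$.
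\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
Let $0<s<1<p<\infty$, let $\lambda>0$ and let $\O\subset\R^N$ be an open set of finite measure.
\begin{enumerate}
\item If $a_n$ are kernels with $J_{a_n}\ge\lambda I$, then a subsequence of $J_{a_n}$ $G$-converges to some $F\in\D_\lambda$.
\item Conversely, every $F\in\D_\lambda$ is the $G$-limit of a sequence $J_{a_n}\ge\lambda I$ in which each $a_n$ is a bounded kernel.
\item The $G$-limits of the sequences $J_{a_n}$ with $a_n\ge\lambda$ a.e. are exactly the functionals $\lambda I+E$ with $E\in\D$.
\end{enumerate}
\end{teo}

\begin{proof}
Proposition \ref{prop.comp} gives (1) and one inclusion in (3). We prove the remaining assertions together. Let $F=\beta I+E\in\D_\lambda$ with $E\in\D$, where $\beta=0$ for (2) and $\beta=\lambda$ for (3). Let $\{f_i\}_{i\in\N}$ be dense in $X'$, and let $u_i$ be the solution for $F$ with datum $f_i$.

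\emph{Step 1: finitely many data.} Fix $n$, and let $u=(u_1,\dots,u_n)$ and $f=(f_1,\dots,f_n)$. Let $w^k\to u$ be given by Lemma \ref{lema.fill}. Lemma \ref{lema.dual} provides bounded kernels $a^k\ge\beta$ and functions $v^k\prec w^k$ with
$$
\sup_{X^n}\Phi_{w^k}(a^k,\cdot)\le\Phi_{w^k}(\beta,v^k)+\frac1k.
$$
Since $[v^k]\le[w^k]$, we may assume that $v^k\cd v$. By the minimality of $u$ we have $\langle f,v-u\rangle\le F(v)-F(u)$. Hence, by Lemma \ref{lema.fill},
$$
\limsup_{k\to\infty}\Phi_{w^k}(\beta,v^k)\le\beta I(u)-\beta I(v)+\langle f,v-u\rangle\le E(v)-E(u)\le0.
$$
We take $k$ large and test $\Phi_{w^k}(a^k,\cdot)$ on vectors that differ from $w^k$ in one component only. This yields a bounded kernel $b_n\ge\beta$ and functions $w_{n,i}\in X$ such that, for $i\le n$, we have $[w_{n,i}-u_i]\le1/n$ and
\begin{equation}\label{almost}
J_{b_n}(v)\ge J_{b_n}(w_{n,i})+\langle f_i,v-w_{n,i}\rangle-\frac1n\qquad\text{for all }v\in X.
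\end{equation}

\emph{Step 2: passage to the limit.} With $v=tw_{n,i}$, $t>0$, inequality \eqref{almost} reads
$$
(1-t^p)J_{b_n}(w_{n,i})\le(1-t)\langle f_i,w_{n,i}\rangle+\frac1n.
$$
Divide by $1-t^p$, let $n\to\infty$, and then let $t\to1$ from either side. By \eqref{energy},
\begin{equation}\label{limsup}
\lim_{n\to\infty}J_{b_n}(w_{n,i})=\frac1p\langle f_i,u_i\rangle=F(u_i).
\end{equation}
Now \eqref{almost} and \eqref{bidual} show that, whenever $v_n\cd v$ in $X$,
\begin{equation}\label{liminf}
\liminf_{n\to\infty}J_{b_n}(v_n)\ge\sup_i\{\langle f_i,v\rangle-F^*(f_i)\}=F(v).
\end{equation}
The same holds along subsequences.

\emph{Step 3: coercivity.} If $\beta=\lambda$, we put $n_k=k$ and $a_k=b_k$. If $\beta=0$, let $c_k=\lambda\chi_{\{|x-y|<1/k\}}$, and observe that $J_{\lambda-c_k}$ is continuous for the $L^p$ norm. If $I(v_n)=1$ and $v_n\cd v$ along a subsequence, then along that subsequence \eqref{liminf} gives
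\begin{align*}
\liminf J_{b_n+c_k}(v_n)&=\liminf\big(J_{b_n}(v_n)+\lambda-J_{\lambda-c_k}(v_n)\big)\\
&\ge F(v)+\lambda-J_{\lambda-c_k}(v)\ge\lambda.
\end{align*}
Thus $\liminf_n\inf_{\{I=1\}}J_{b_n+c_k}\ge\lambda$ for each $k$. So there is an increasing sequence $n_k$ for which
$$
a_k:=\Big(1+\frac1k\Big)(b_{n_k}+c_k)\qquad\text{satisfies}\qquad J_{a_k}\ge\lambda I.
$$
Moreover, $J_{c_k}(w_{n_k,i})\le2^{p-1}\big(J_{c_k}(u_i)+\lambda I(w_{n_k,i}-u_i)\big)\to0$.

\emph{Step 4: conclusion.} In both cases $J_{a_k}\in\D_\lambda$ and $a_k\ge b_{n_k}$, and $J_{a_k}(w_{n_k,i})\to F(u_i)$ by \eqref{limsup}. Let $\tilde F$ be the $\Gamma$-limit of a subsequence of $J_{a_k}$. Then $\tilde F(u_i)\le F(u_i)$ for every $i$, and $\tilde F\ge F$ by \eqref{liminf}. It follows that $\tilde F^*(f_i)=F^*(f_i)$ for every $i$, so $\tilde F=F$ by \eqref{bidual}. Proposition \ref{prop.comp} now shows that $J_{a_k}$ $G$-converges to $F$.
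\end{proof}

For $p=2$ the two cases in Definition \ref{def.D} lead to the same condition, by Kirszbraun's extension theorem. For $p\ne2$ they do not, as Remark \ref{rem.dif} shows.

\section{$H$-convergence for uniformly bounded operators}\label{sec.H}

Under \eqref{bounds} the kernels may concentrate or lose mass at infinity, so we admit measures as limits. Let $\dot\R^N=\R^N\cup\{\infty\}$ be the one-point compactification, and consider the locally compact space
$$
Z=\{(x,y)\in\dot\R^N\times\dot\R^N\colon x\ne y,\text{ and }x\in\O\text{ or }y\in\O\}.
$$
Test functions are set equal to $0$ at $\infty$. Vague convergence of measures means convergence against $C_c(Z)$.

Let $F\in\D_\lambda$ with $F\le\Lambda I$. Every $G$-limit under \eqref{bounds} is of this kind. We say that $F$ \emph{has the kernel} $\mu$ if $\mu$ is a symmetric nonnegative Radon measure on $Z$ and
\begin{equation}\label{rep}
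F(\vp)=\frac1{2p}\int_Z|\delta\vp|^p\,d\mu\qquad\text{for all }\vp\in C_c^\infty(\O).
\end{equation}
In that case $\delta$ extends to a bounded operator $X\to L^p(\mu)$, and \eqref{rep} holds on $X$ by continuity. The solution $u$ with datum $f$ is characterized by $\frac12\int g(\delta u)\,\delta\vp\,d\mu=\langle f,\vp\rangle$ for all $\vp\in X$, and its \emph{flux} is the measure $g(\delta u)\mu$.

\begin{defi}\label{def.H}
Assume \eqref{bounds} and set $\mu_n=a_n\nu$. We say that $\L_{a_n}$ \emph{$H$-converges} to the operator with kernel $\mu$ if $J_{a_n}$ $G$-converges to a functional with kernel $\mu$ and, for every datum, the corresponding solutions satisfy $g(\delta u_n)\mu_n\to g(\delta u)\mu$ vaguely on $Z$.
\end{defi}

The next lemma says that no energy concentrates on the diagonal. A related use of sines and cosines is made in \cite{BD2}.

\begin{lema}\label{lema.diag}
For $\vp\in C_c^\infty(\O)$ and $\eta>0$, let $\vp_\eta=\eta\,(\sin(\vp/\eta),1-\cos(\vp/\eta))$. Then $I(\vp_\eta)\to0$ as $\eta\to0$, and every kernel with $J_a\le\Lambda I$ satisfies
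$$
\int_{\{|\delta\vp|\le\eta\}}a\,|\delta\vp|^p\,d\nu\le C_p\,\Lambda\,I(\vp_\eta).
$$
\end{lema}

\begin{proof}
The Euclidean norm of $\delta\vp_\eta$ is $2\eta|\sin(\delta\vp/(2\eta))|$. It is at most $\min\{|\delta\vp|,2\eta\}$, which gives the first assertion by dominated convergence. It is at least $\frac2\pi|\delta\vp|$ where $|\delta\vp|\le\eta$, which gives the second.
\end{proof}

\begin{teo}\label{teo.H}
Let $a_n$ be kernels satisfying \eqref{bounds}.
\begin{enumerate}
\item Assume that $sp>N$, or that for every $r>0$ the tails
$$
\tau_{n,r}(x)=\int_{\{|x-y|>r\}}\frac{a_n(x,y)}{|x-y|^{N+sp}}\,dy,\qquad n\in\N,
$$
are equi-integrable in $\O$. Then, along a subsequence, $\mu_n=a_n\nu$ converges vaguely to a measure $\mu$, and $\L_{a_n}$ $H$-converges to the operator with kernel $\mu$. The solutions converge strongly in $X$.
\item If $p=2$, every $G$-limit of a subsequence of $J_{a_n}$ has a kernel.
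\end{enumerate}
\end{teo}

\begin{proof}
(1) Each point of $Z$ has a neighborhood on which $|\delta\vp|\ge1$ for some $\vp\in C_c^\infty(\O)$. By \eqref{bounds}, the $\mu_n$ are therefore locally uniformly bounded. We pass to a subsequence such that $\mu_n\to\mu$ vaguely and $J_{a_n}$ $G$-converges to some $F$.

Let $\vp\in C_c^\infty(\O)$. For $\eta>0$ the set $\{|\delta\vp|\ge\eta\}$ is compact in $Z$. Vague convergence and Lemma \ref{lema.diag} then give
\begin{equation}\label{point}
J_{a_n}(\vp)\to\frac1{2p}\int_Z|\delta\vp|^p\,d\mu.
\end{equation}
So the inequality $\le$ holds in \eqref{rep}.

For the opposite one, let $h_n\cd0$ in $X$, and set $\psi=(|\delta\vp|-\eta)_+^p\in C_c(Z)$. Since $\vp$ is Lipschitz, there is $r>0$ such that $\psi=0$ where $|x-y|\le r$. Hence
$$
\int|\delta(\vp+h_n)|^p\,d\mu_n\ge\int\psi\,d\mu_n-\|\psi\|_\infty\,\mu_n\big(\{|x-y|>r,\ |\delta h_n|>\eta\}\big).
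$$
If $sp>N$, the last term vanishes for large $n$, because $h_n\to0$ uniformly. Otherwise it is at most $2\|\psi\|_\infty\int_{\{|h_n|>\eta/2\}}\tau_{n,r}\,dx$, which tends to $0$ by equi-integrability. Letting $n\to\infty$ and then $\eta\to0$, we obtain \eqref{rep}.

The seminorms $J_{a_n}^{1/p}$ are uniformly Lipschitz on $X$. So \eqref{point} implies that $J_{a_n}\to F$ pointwise on $X$. Let $u_n\cd u$ be the solutions for a given datum. Both $J_{a_n}(u_n)$ and $J_{a_n}(u)$ tend to $F(u)$, and $\liminf J_{a_n}(\frac{u_n+u}2)\ge F(u)$. By \eqref{uc}, $\limsup\lambda I(u_n-u)\le2\ve F(u)$ for every $\ve>0$. Thus $u_n\to u$ strongly.

Finally, let $\psi\in C_c(Z)$. On bounded subsets of $L^p$ one has
$$
\|g(\xi)-g(\xi')\|_{p'}\le C\|\xi-\xi'\|_p^{\min\{1,p-1\}},
$$
with $C$ independent of the measure. Hence the maps $v\mapsto\int\psi\,g(\delta v)\,d\mu_n$ are equicontinuous on bounded subsets of $X$. They converge to $v\mapsto\int\psi\,g(\delta v)\,d\mu$ on the dense set $C_c^\infty(\O)$. Since $u_n\to u$ strongly, the fluxes converge.

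(2) Let $F$ be such a limit. The map $z\mapsto2^{-1/2}(z_1+z_2,z_1-z_2)$ is an isometric involution, so $F$ satisfies the parallelogram law. Thus $F$ is a Dirichlet form on $L^2(\O)$ with domain $X$ and core $C_c^\infty(\O)$. By the Beurling--Deny formula \cite[Theorem 3.2.3]{FOT}, for $\vp\in C_c^\infty(\O)$,
$$
F(\vp)=Q(\vp)+\int_{(\O\times\O)\cap Z}|\delta\vp|^2\,d\mu'+\int_\O\vp^2\,d\kappa.
$$
Here $\mu'$ and $\kappa$ are nonnegative Radon measures, $\mu'$ is symmetric, and $Q(\vp)=\sum_{i,j}\int\partial_i\vp\,\partial_j\vp\,dq_{ij}\ge0$ for some Radon measures $q_{ij}$. By the chain rule and Lemma \ref{lema.diag},
$$
Q(\vp)=Q(\vp_\eta)\le\Lambda I(\vp_\eta)\to0,
$$
so $Q=0$. Placing half of $\kappa$ on $\O\times\{\infty\}$ and half on $\{\infty\}\times\O$, adding $\mu'$ and multiplying by $4$, we get a measure $\mu$ satisfying \eqref{rep}. It is locally finite on $Z$ by the first observation in the proof of (1).
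\end{proof}

\begin{remark}
If $a_n\in\A_{\lambda,\Lambda}$, the tails are uniformly bounded for each $r$, and $\mu=a_0\nu$ where $a_0\in\A_{\lambda,\Lambda}$ is a weak-$*$ limit point of $a_n$. The functions $a_ng(\delta u_n)$ are bounded in $L^{p'}(\nu)$, so vague convergence of the fluxes is weak convergence in that space. This is the convergence considered in \cite{BE,FRS}. Hence Theorem \ref{teo.H} contains \cite[Theorem 4.6]{FRS}.
\end{remark}

\section{Failure of $H$-compactness for $sp\le N$}\label{sec.contra}

Let $\vp_1,\dots,\vp_k\in C_c^\infty(\O)$, $k\ge3$, have disjoint supports. At each point at most two of the $\delta\vp_i$ are nonzero. Therefore the functional $F(u)=|\delta u(x,y)|^p$ satisfies
\begin{equation}\label{pair}
F\Big(\sum_i\vp_i\Big)+(k-2)\sum_iF(\vp_i)=\sum_{i<j}F(\vp_i+\vp_j).
\end{equation}
By integration, so does every functional that has a kernel. The same is true of $u\mapsto\int_B|u|^p\,dx$.

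\begin{lema}\label{lema.pair}
Let $p\ne2$ and let $B\subset\O$ be a ball. Let $E\colon C_c^\infty(B)\to[0,\infty)$ satisfy $E(tu)=|t|^pE(u)$, and assume that
\begin{equation}\label{zeros}
E(u)=0\iff\int_Bg(u)\,dx=0.
\end{equation}
Then $E$ violates \eqref{pair} for some family in $C_c^\infty(B)$ with disjoint supports.
\end{lema}

\begin{proof}
Let $\theta=2^{1/(p-1)}$, so that $g(\theta)=2$, $\theta^p=2\theta$ and $\theta\ne2$. Take $i_0,j_0\in\N$ with $j_0/i_0$ strictly between $2$ and $\theta$, and $k\ge\max\{4,i_0+j_0\}$. Let $\vp_1,\dots,\vp_k\in C_c^\infty(B)$ be translates of one nonnegative, nonzero function, with disjoint supports. For $t\in\R^k$, let $D(t)$ be the average of $E(\sum_it_{\pi(i)}\vp_i)$ over all permutations $\pi$. Then $D\ge0$, and $D(t)=0$ if and only if $\sum_ig(t_i)=0$. We normalize $D(1,0,\dots,0)=1$.

If \eqref{pair} always holds for $E$, then
$$
D(t)=\sum_i|t_i|^p+\sum_{i<j}e(t_i,t_j),
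$$
where $e$ is symmetric and $e(ct,ct')=|c|^pe(t,t')$. Now $D$ vanishes at $(1,-1)$, $(1,1,-1,-1)$ and $(\theta,-1,-1)$, all completed by zeros. This gives, in turn,
$$
e(1,-1)=-2,\qquad e(1,1)=2,\qquad e(\theta,-1)=-(\theta+2).
$$
If $t$ has $i_0$ entries equal to $\theta$, $j_0$ entries equal to $-1$, and all others equal to $0$, we get
$$
D(t)=2\theta i_0^2+j_0^2-(\theta+2)i_0j_0=(j_0-2i_0)(j_0-\theta i_0)<0,
$$
a contradiction.
\end{proof}

\begin{teo}\label{teo.contra}
Let $sp\le N$ and $0<\lambda<\Lambda$. There exist bounded kernels $a_n\ge\lambda$ satisfying \eqref{bounds} such that no subsequence of $\L_{a_n}$ $H$-converges. If $p\ne2$, no $G$-limit of a subsequence of $J_{a_n}$ has a kernel.
\end{teo}

\begin{proof}
Let $B,B'\subset\O$ be balls at positive distance from each other. Let $\sigma_n$ and $\phi_n$ be given by Lemma \ref{lema.hub} for $B'$. For $\alpha>0$ define
$$
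a_n(x,y)=\lambda+\alpha|x-y|^{N+sp}\big(\sigma_n(x)\chi_B(y)+\sigma_n(y)\chi_B(x)\big).
$$
Then
$$
J_{a_n}(v)=\lambda I(v)+\frac\alpha p\int_{B'}\int_B|v(y)-v(x)|^p\,dy\,\sigma_n(x)\,dx\le(\lambda+C\alpha)I(v).
$$
We fix $\alpha$ so small that \eqref{bounds} holds. Let $F$ be the $G$-limit of a subsequence, and set
$$
E(u)=\lambda I(u)+\frac\alpha p\int_B|u|^p\,dx-F(u),\qquad u\in C_c^\infty(B).
$$

We claim that $E\ge0$ and that \eqref{zeros} holds. Let $u\in C_c^\infty(B)$ and $t\in\R$. Since $\phi_n\to0$ in $L^p$ and $\nu$ has bounded density on $B\times B'$, we have $[u+t\phi_n]^p=[u]^p+|t|^p[\phi_n]^p+o(1)$. Using $u+t\phi_n$ in the liminf inequality, we get
$$
F(u)\le\lambda I(u)+C|t|^p+\frac\alpha p\int_B|u-t|^p\,dx.
$$
The choice $t=0$ gives $E(u)\ge0$. The derivative of the right hand side at $t=0$ is $-\alpha\int_Bg(u)\,dx$, so $E(u)>0$ if this integral is not zero. On the other hand,
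$$
J_{a_n}\ge\lambda I+\frac\alpha p\,Y,\qquad\text{where }Y(v)=\min_{t\in\R}\int_B|v-t|^p\,dx.
$$
Since $Y$ is continuous in $L^p$, the same bound holds for $F$. If $\int_Bg(u)\,dx=0$, the minimum defining $Y(u)$ is attained at $t=0$, and so $E(u)=0$. The claim is proved.

If $p\ne2$, Lemma \ref{lema.pair} shows that $E$ violates \eqref{pair}. Then so does $F$, and $F$ has no kernel.

It remains to exclude $H$-convergence for $p=2$. Suppose that it holds, with kernel $\mu$. Every $u\in C_c^\infty(\O)$ is the solution for $F$ with datum $F'(u)$. The corresponding $u_n$ converge to $u$ in $L^2$, and $a_n=\lambda$ on $B\times B$. Convergence of the fluxes then gives $\delta u\,\mu=\lambda\,\delta u\,\nu$ on $(B\times B)\cap Z$. As $u$ is arbitrary, $\mu=\lambda\nu$ on that set. By \eqref{rep}, it follows that $E(\vp_1-\vp_2)=E(\vp_1)+E(\vp_2)$ whenever $\vp_1,\vp_2\in C_c^\infty(B)$ have disjoint supports. If $\int\vp_1=\int\vp_2\ne0$, this contradicts \eqref{zeros}.
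\end{proof}

In this example the tails $\tau_{n,r}$ are bounded in $L^1(\O)$ for each $r$. So equi-integrability in Theorem \ref{teo.H} cannot be weakened to an $L^1$ bound. Theorems \ref{teo.H} and \ref{teo.contra} together give the following.

\begin{corol}
Let $0<\lambda<\Lambda$. Every sequence satisfying \eqref{bounds} has an $H$-convergent subsequence if and only if $sp>N$. Every $G$-limit of such a sequence has a kernel if and only if $sp>N$ or $p=2$.
\end{corol}

\begin{remark}\label{rem.dif}
For $u\in X^m$ we have $Y(u)=\min_{z\in\R^m}\int_B|u-z|_p^p\,dx$. Hence $\lambda I+Y$ satisfies \eqref{contr} for all globally defined contractions, and it is a $G$-limit when $sp\le N$. If $p\ne2$ it violates \eqref{pair}, by Lemma \ref{lema.pair} applied to $\int_B|u|^p\,dx-Y(u)$. When $sp>N$ it is then not a $G$-limit, because in that range every $F\in\D$ satisfies \eqref{pair}.

To see this, let $u=(\vp_i+\vp_j)_{i<j}$ and $v=(\sum_i\vp_i,(k-2)^{1/p}\vp_1,\dots,(k-2)^{1/p}\vp_k)$, so that $|\delta u|_p=|\delta v|_p$. We can write $u=\sum_i\vp_i\xi_i$ and $v=\sum_i\vp_i\zeta_i$, where $|\xi_i|_p=|\zeta_i|_p$ and the vectors in each family span distinct lines. Choose linear forms $l_i$ of norm $1/|\xi_i|_p$ with $l_i(\xi_i)=1$. For $0<\eta<1$ let $h_\eta(t)=(1-\eta)\operatorname{sgn}(t)(|t|-\eta)_+$.

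On a thin neighborhood of the segment $\vp_i(\R^N)\xi_i$ put $T_\eta(z)=h_\eta(l_i(z))\zeta_i$. These definitions overlap only near the origin, where they all vanish. The map $T_\eta$ is $1$-Lipschitz near each point of $u(\R^N)$, and it is $(1-\eta)$-Lipschitz on $u(\R^N)$. By compactness it is a contraction on a smaller neighborhood of $u(\R^N)$. Since $T_\eta\circ u\cd v$ as $\eta\to0$, we get $F(v)\le F(u)$. Exchanging the roles of $u$ and $v$ gives equality, which is \eqref{pair}.
\end{remark}

\appendix

\section{Concentrating densities with bounded trace}

Here we construct the functions used in Theorem \ref{teo.contra}. As in \cite{CM}, they live on many small balls of critical capacity.

\begin{lema}\label{lema.hub}
Let $sp\le N$ and let $B'\subset\O$ be a ball. There exist bounded probability densities $\sigma_n$ and Lipschitz functions $\phi_n$, both with compact support in $B'$, and a constant $C$ such that
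\begin{enumerate}
\item $\phi_n=1$ on $\{\sigma_n>0\}$, $[\phi_n]\le C$ and $\|\phi_n\|_p\to0$;
\item $\int|v|^p\sigma_n\,dx\le C[v]^p$ for every $v\in X$.
\end{enumerate}
\end{lema}

\begin{proof}
For $0<\rho<1/2$ let
$$
c_\rho=\inf\Big\{[\psi]^p\colon\psi\in C_c^\infty(B_2),\ \frac1{|B_\rho|}\int_{B_\rho}|\psi|^p\,dx=1\Big\}.
$$
We have $c_\rho>0$ by Poincar\'e's inequality, and $c_\rho\to0$ as $\rho\to0$ because points have zero capacity. Take a competitor $\psi$ with $[\psi]^p\le2c_\rho$, and set
$$
\phi(x)=\min\Big\{1,\Big(\frac1{|B_\rho|}\int_{B_{2\rho}}|\psi(x+h)|^p\,dh\Big)^{1/p}\Big\}.
$$
This function is Lipschitz, has compact support in $B_3$ and equals $1$ on $B_\rho$. By the inequalities of Minkowski and Poincar\'e,
\begin{equation}\label{A1}
[\phi]^p\le2^N[\psi]^p\le2^{N+1}c_\rho,\qquad\|\phi\|_p^p\le Cc_\rho.
\end{equation}

Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. If $v$ is smooth and $\bar v$ is its mean over $B_3$, then $[\chi(v-\bar v)]\le C[v]_{B_3}$. The definition of $c_\rho$ therefore gives
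\begin{equation}\label{A2}
\frac1{|B_\rho|}\int_{B_\rho}|v|^p\,dx\le\frac C{c_\rho}[v]_{B_3}^p+C\int_{B_3}|v|^p\,dx.
\end{equation}

Now let $\rho=\rho_n\to0$ and define $\ve=\ve_n\to0$ by $\ve^{sp}=c_\rho$. For $n$ large, choose $L$ disjoint balls $B(x_j,3\ve)\subset B'$, with $C^{-1}\le L\ve^N\le C$. Let $\sigma_n$ be the uniform probability density on $\bigcup_jB(x_j,\ve\rho)$, and let $\phi_n=\sum_j\phi((\cdot-x_j)/\ve)$. By \eqref{disj} and \eqref{A1},
$$
[\phi_n]^p\le CL\ve^{N-sp}c_\rho\le C,\qquad\|\phi_n\|_p^p\le CL\ve^Nc_\rho\to0,
$$
which proves (1). For $v\in C_c^\infty(\O)$ we apply \eqref{A2} to $v(x_j+\ve\,\cdot)$ and average over $j$. This gives
$$
\int|v|^p\sigma_n\,dx\le\frac C{L\ve^N}\sum_j\Big([v]^p_{B(x_j,3\ve)}+\int_{B(x_j,3\ve)}|v|^p\,dx\Big)\le C[v]^p,
$$
and (2) follows by density.
\end{proof}

\end{document}
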